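\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Vop}{\mathrm{Vop}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{Q}[defn]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Corollary~\ref{cor:LPR}}
\newtheorem*{introC}{Theorem~\ref{thm:optimal}}
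\newtheorem*{introD}{Corollary~\ref{cor:classification}}
\newtheorem*{introE}{Theorem~\ref{thm:closed}}

\begin{document}

\title{Forcings that preserve AD and increase $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikegami and Trang proved that over a model of $\ZF+\AD^+ + V=\LL(\wp(\RR))$, no poset increases $\Theta$ and preserves $\AD$. We remove $\AD^+$ from this theorem, and we locate the large cardinal threshold behind the hypothesis $V=\LL(\wp(\RR))$. Assuming $\ZF+\AD$, if a poset increases $\Theta$ and forces $\AD+\DC_{\RR}$, then after $\wp(\RR)$ is made countable, every real belongs to an inner model with a Woodin cardinal. This conclusion cannot be raised to a Woodin cardinal with a measurable cardinal above it. We also show that if a generic extension with a new real satisfies $\AD$, then its $\omega_1$ is weakly Mahlo in the ground model. Finally, we remove $\AD^+$ from the theorem of Ikegami and Trang on adding a subset of a regular $\Theta$.
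\end{abstract}

\maketitle

\section{Introduction}

This paper concerns generic extensions of models of the Axiom of Determinacy ($\AD$) in which $\AD$ is still true. Our main question is when such an extension can have a larger $\Theta$, where $\Theta$ is the least nonzero ordinal that is not a surjective image of $\RR$.

A poset that adds no set of reals preserves $\AD$ for trivial reasons. Small posets never preserve it: a non-trivial poset that is a surjective image of $\RR$ forces $\AD$ to fail. Chan and Jackson~\cite{CJ} proved this when $\Theta$ is regular, and Ikegami and Trang~\cite[Theorem~4.1]{IT} proved it in general. For posets of arbitrary size, the basic result is \cite[Theorem~3.1]{IT}: under $\ZF+\AD^+ + V=\LL(\wp(\RR))$, a poset that increases $\Theta$ destroys $\AD$. Some restriction on the ground model is needed, because \cite[Theorem~3.2]{IT} gives a model of $\ZF+\AD$ with a generic extension that satisfies $\AD$ and has a larger $\Theta$.

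These results leave two things undecided. The first is whether $\AD^+$ plays any role. The second is how far beyond $\LL(\wp(\RR))$ the universe has to reach before $\Theta$ can be increased. The proof in \cite{IT} rests on a missing sharp, so it gives no information about a universe closed under sharps. Our main theorem addresses both points.

\begin{introA}
Assume $\ZF+\AD$. Suppose that a generic extension $V[G]$ satisfies $\AD$ and that $\Theta^V<\Theta^{V[G]}$. Let $e$ be $\Col(\omega,\wp(\RR))$-generic over $V$.
\begin{enumerate}
\item In $V[e]$, every real has a sharp.
\item If $V[G]$ satisfies $\DC_{\RR}$, then in $V[e]$, every real belongs to an inner model with a Woodin cardinal.
\end{enumerate}
\end{introA}

Part (1) yields the theorem of Ikegami and Trang with neither $\AD^+$ nor any form of dependent choice.

\begin{introB}
Assume $\ZF+\AD+V=\LL(\wp(\RR))$, or more generally $\ZF+\AD+V=\LL(\wp(\RR),X)$ for some $X\subseteq\wp(\RR)$. Then every generic extension that satisfies $\AD$ has the same $\Theta$ as $V$.
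\end{introB}

For extensions satisfying $\AD+\DC_{\RR}$, and so for extensions satisfying $\AD^+$, part (2) replaces $V=\LL(\wp(\RR))$ by an anti-large cardinal hypothesis at the level of one Woodin cardinal. That level is the right one.

\begin{introC}
If $\ZF+\AD_{\RR}$ is consistent, then so is $\ZF+\AD$ together with the following two statements.
\begin{enumerate}
\item Some poset increases $\Theta$ and forces $\AD+\DC_{\RR}$.
\item $\Col(\omega,\wp(\RR))$ forces that some real belongs to no inner model with a Woodin cardinal and a measurable cardinal above it.
\end{enumerate}
\end{introC}

By Corollary~\ref{cor:LPR} and Wadge's Lemma, a poset over $\LL(\wp(\RR))$ that preserves $\AD$ and adds a set of reals has to add a real. Ikegami and Trang ask whether adding a real is compatible with preserving $\AD$ \cite[Question~6.1]{IT}, and they report Woodin's theorem that any such poset collapses $\omega_1$. We do not settle this question for $\LL(\wp(\RR))$. We prove in Theorem~\ref{thm:Mahlo} that such a poset must do much more than collapse $\omega_1$, and we obtain the following characterization.

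\begin{introD}
Assume $\ZF+\AD+V=\LL(\wp(\RR))$. Let $V[G]$ be a generic extension such that at least one of the following holds.
\begin{enumerate}
\item $\omega_1^{V[G]}$ is not weakly Mahlo in $V$.
\item The regular cardinals of $V$ below $\Theta^V$ that have cofinality $\omega$ in $V[G]$ are bounded in $\Theta^V$.
\end{enumerate}
Then $V[G]$ satisfies $\AD$ if and only if $\wp(\RR)^{V[G]}=\wp(\RR)^V$.
\end{introD}

The argument combines the use of partition properties in \cite[Lemma~2.10]{CJ} with the coding of a real by the oscillation of three sets, as in Veli\v{c}kovi\'c and Woodin~\cite{VW}. Section~4 of \cite{VW} states a related result: under $\AD+V=\LL(\RR)$, an inner model with a Suslin prewellordering of length $\omega_1^V$ contains all reals. We do not use it.

Our last result is a preservation theorem. Answering a question of Cunningham~\cite{Cunningham}, Ikegami and Trang showed that under $\ZF+\AD^+ + V=\LL(\wp(\RR))$ with $\Theta$ regular, one can add a subset of $\Theta$ and keep $\AD$ \cite[Theorem~5.1]{IT}. Here too $\AD^+$ can be dropped, and a single poset works whether or not $\AD_{\RR}$ holds.

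\begin{introE}
Assume $\ZF+\AD$ and that every set is ordinal definable from a set of reals, as is the case if $V=\LL(\wp(\RR))$. If $\PP\in\HOD$ is ${<}\Theta$-closed in $\HOD$, then forcing with $\PP$ over $V$ adds no set of reals. In particular, if $\Theta$ is regular, then $\Add(\Theta,1)^{\HOD}$ is a poset of size $\Theta$ that adds a new subset of $\Theta$ and preserves $\AD$.
\end{introE}

\section{Definitions, quoted theorems, and lemmas}\label{sec:basic}

Our base theory is $\ZF$, and $\RR=\omega^\omega$. Posets are sets, and we allow preorders. Generic filters over $V$ are the usual shorthand for statements about the forcing relation. General references are \cite{Jech} and \cite{Moschovakis}.

\begin{defn}
\leavevmode
\begin{enumerate}
\item $\HOD_Z$ is the class of sets that are hereditarily ordinal definable ($\OD$) from finitely many elements of $Z$. For any set $Y$, the class $\HOD_{\{Y\}}$ is a model of $\ZFC$.
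\item A set is \emph{small} if it is empty or a surjective image of $\RR$.
\item For a nonempty set $X$, the poset $\Col(\omega,X)$ is $X^{<\omega}$ ordered by end extension. We identify a generic filter with the surjection $e\colon\omega\to X$ that it determines.
\item A real $s$ \emph{belongs to an inner model with a Woodin cardinal} if there is a set $B$ of ordinals such that $s\in\LL[B]$ and $\LL[B]$ has a Woodin cardinal. Other large cardinal hypotheses are treated in the same way.
\end{enumerate}
\end{defn}

In (4), any inner model of $\ZFC$ may be used in place of $\LL[B]$, since $B$ can code a large rank initial segment of it. Subsets, images and finite products of small sets are small, and a wellordering of a small set has length less than $\Theta$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] $\Col(\omega,X)$ is weakly homogeneous. Hence a subset of the ground model that is definable in the extension from ground model parameters belongs to the ground model.
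\item[(F2)] Let $S\subseteq\lambda$. If $S$ belongs to an inner model of $\ZFC$ with a measurable cardinal above $\lambda$, then $S^\#$ exists. If $S\in V$ and $S^\#$ exists in a generic extension, then it exists in $V$. If $S^\#$ exists and a real $s$ lies in a generic extension of $\LL[S]$ by a poset on a subset of $\lambda$, then $s^\#$ exists.
\item[(F3)] In $\ZFC$, a Woodin cardinal $\delta$ remains Woodin after forcing of size less than $\delta$ (see \cite{HW}).
\end{enumerate}

\begin{thm}[Martin; Moschovakis; Kechris, Kleinberg, Moschovakis and Woodin]\label{thm:partition}
Call a regular uncountable cardinal $\kappa$ a \emph{partition cardinal} if for every $2$-coloring of the increasing $\omega$-sequences in $\kappa$, there is a club $C\subseteq\kappa$ such that all increasing $\omega$-sequences from $\{\alpha\in C\mid\mathrm{cf}(\alpha)=\omega\}$ have the same color. Assume $\ZF+\AD$.
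\begin{enumerate}
\item $\wp(\gamma)$ is small for every $\gamma<\Theta$.
\item The measurable cardinals are cofinal in $\Theta$.
\item $\omega_1$ is a partition cardinal, and the partition cardinals are cofinal in $\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) and (2) without $\DC_\RR$, see \cite[Theorems~2.8 and~2.5]{IT}. For (3), see \cite{KKMW}, and \cite[Section~2]{CJ} for the version without $\DC$. Homogeneity is stated there for sequences of uniform cofinality $\omega$. By (1) and countable choice for reals, every increasing $\omega$-sequence of ordinals of cofinality $\omega$ below some $\kappa<\Theta$ is of this kind.
\end{proof}

The next three theorems are needed only for Theorem~\ref{thm:main}(2) and Theorem~\ref{thm:optimal}.

\begin{thm}[Woodin]\label{thm:Woodin}
Assume $\ZF+\AD+\DC_\RR$. For every $A\subseteq\RR$, the ordinal $\Theta^{\LL(A,\RR)}$ is a Woodin cardinal in $\HOD_{\{A\}}^{\LL(A,\RR)}$. Consequently, if $S\subseteq\lambda<\Theta$, then $S$ belongs to an inner model of $\ZFC$ with a Woodin cardinal above $\lambda$.
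\end{thm}

\begin{proof}
The model $\LL(A,\RR)$ satisfies $\ZF+\AD+\DC$, and the first assertion is an instance of the Generation Theorem \cite[Section~5]{KW}. For the second, let $A$ code a prewellordering of length $\lambda$ together with the set of reals whose rank is in $S$.
\end{proof}

\begin{thm}\label{thm:Delta12}
Assume $\ZFC$, and let $s$ be a real.
\begin{enumerate}
\item (Woodin) If $\delta$ is a Woodin cardinal, then $\Col(\omega,\delta)$ forces $\Delta^1_2(s)$-determinacy.
\item (Martin) $\Delta^1_2(s)$-determinacy implies $\Sigma^1_2(s)$-determinacy.
\item (Woodin) $\Delta^1_2(s)$-determinacy implies that for a Turing cone of reals $x$, the ordinal $\omega_2^{\LL[x]}$ is a Woodin cardinal in $\HOD_{\{s\}}^{\LL[x]}$.
\item (Martin and Steel) If there is a Woodin cardinal with a measurable cardinal above it, then all $\boldsymbol{\Pi}^1_2$ games are determined. Hence every Turing invariant $\boldsymbol{\Sigma}^1_2$ set contains a cone or is disjoint from one, and every $\boldsymbol{\Sigma}^1_3$ set has the Baire property.
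\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is in \cite[Section~6]{Neeman}, and (2) and (3) are in \cite[Section~6]{KW}. We have relativized these three statements to a real parameter. For (4), see \cite{MS}; the Baire property follows by unfolding the Banach--Mazur game \cite[Section~6G]{Moschovakis}.
\end{proof}

\begin{thm}[Solovay]\label{thm:Solovay}
Assume $\ZF+\AD_\RR$. Then $\DC_\RR$ holds, and some set of reals is not $\OD$ from any real.
\end{thm}

\begin{proof}
$\AD_\RR$ uniformizes all relations on $\RR$, which gives $\DC_\RR$. For the rest, see \cite[Lemma~2.2]{Solovay}.
\end{proof}

The following lemma stands in for Wadge ranks. Its proof does not need the Wadge order $\le_{\mathrm W}$ to be wellfounded.

\begin{lem}\label{lem:Gamma}
Assume $\ZF+\AD$.
\begin{enumerate}
\item There is an $\OD$, $\subseteq$-increasing sequence $(\Gamma_\alpha\mid\alpha<\Theta)$ of small sets whose union is $\wp(\RR)$.
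\item If $M$ is an inner model of $\ZF$ that contains all reals but not all sets of reals, then $\Theta^M<\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
We regard relations on $\RR$ as sets of reals. For $A\subseteq\RR$, let $\rho(A)$ be the supremum of the lengths of the prewellorderings of $\RR$ that are Wadge reducible to $A$. Let $f_x$ be the continuous function coded by $x$. Sending $(x,y)$ to the rank of $y$ in $f_x^{-1}(A)$, whenever this set is a prewellordering, maps a subset of $\RR^2$ onto $\rho(A)$. So $\rho(A)<\Theta$.

For (1), put $\Gamma_\alpha=\{A\mid\rho(A)\le\alpha\}$. Let $B$ be a prewellordering of length $\alpha+1$. If $A\in\Gamma_\alpha$, then $B\not\le_{\mathrm W}A$, so $A\le_{\mathrm W}\RR\setminus B$ by Wadge's Lemma. Thus $\Gamma_\alpha$ is small.

For (2), let $B\subseteq\RR$ lie outside $M$. It is not Wadge reducible to any set in $M$. By Wadge's Lemma, every set of reals in $M$ is reducible to $B$, so $\Theta^M\le\rho(B)<\Theta$.
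\end{proof}

Next we describe a form of Woodin's direct limit of Vop\v{e}nka algebras; compare \cite[Definition~2.11]{IT}.

\begin{defn}
Let $X$ be a nonempty set that is $\OD$ from $Y$. The conditions of $\Vop(X,Y)$ are the pairs $(n,b)$ such that $n<\omega$ and $b\subseteq X^n$ is nonempty and $\OD$ from $Y$. We set $(m,c)\le(n,b)$ if $m\ge n$ and $t{\upharpoonright}n\in b$ for all $t\in c$.

For an infinite ordinal $\lambda$, we say that $\Vop(X,Y)$ has \emph{density at most $\lambda$} if some injection from a dense subset of it into $\lambda$ is $\OD$ from $Y$.
\end{defn}

The conditions have a wellordering definable from $Y$, so such a $\lambda$ always exists.

\begin{lem}\label{lem:Vop}
Suppose that $\Vop(X,Y)$ has density at most $\lambda$, and let $\dot s$ be a $\Col(\omega,X)$-name for a real that is $\OD$ from $Y$. Then there are a set $S\subseteq\lambda$ in $\HOD_{\{Y\}}$ and a poset $\QQ\in\LL[S]$ on a subset of $\lambda$ with the following property. Whenever $e$ is $\Col(\omega,X)$-generic over $V$, there is a filter $h\in V[e]$ that is $\QQ$-generic over $\HOD_{\{Y\}}$ and satisfies $\dot s^e\in\LL[S][h]$.
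\end{lem}

We call such an $S$ a \emph{Vop\v{e}nka code} for $\dot s$.

\begin{proof}
The set $h_e=\{(n,b)\in\Vop(X,Y)\mid e{\upharpoonright}n\in b\}$ is a filter. Let $D\subseteq\Vop(X,Y)$ be dense and $\OD$ from $Y$. For $n<\omega$, let $b_n$ be the set of $t\in X^n$ that have no extension in any $c$ with $(m,c)\in D$. This set is $\OD$ from $Y$. If it were nonempty, no element of $D$ would lie below $(n,b_n)$. So every $b_n$ is empty, and $h_e$ meets $D$ by the genericity of $e$.

Copy a dense subset of $\Vop(X,Y)$ to a poset $\QQ\in\HOD_{\{Y\}}$ on a subset of $\lambda$, by an injection that is $\OD$ from $Y$. The copy $h$ of $h_e$ is $\QQ$-generic over $\HOD_{\{Y\}}$. Let $T$ consist of the triples $(q,k,l)$ such that $q$ is the copy of a condition $(n,b)$ and every $t\in b$ forces $\dot s(k)=l$. For each $n$, the set of all $t\in X^n$ forcing $\dot s(k)=l$ is $\OD$ from $Y$. Hence
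\[
\dot s^e(k)=l\iff(\exists q\in h)\ (q,k,l)\in T .
\]
Let $S\subseteq\lambda$ code $\QQ$ and $T$ by a constructible pairing function.
\end{proof}

\begin{lem}\label{lem:density}
\leavevmode
\begin{enumerate}
\item Under $\ZF+\AD$, the poset $\Vop(\wp(\RR),Y)$ has density at most $\Theta$ for every set $Y$.
\item Under $\ZF+\AD_\RR$, the poset $\Vop(\RR,\emptyset)$ has density at most $\lambda$ for some $\lambda<\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $D$ be the set of conditions $(n,b)$ with $b$ small. It is dense, since for any condition $(n,b)$, some $b\cap(\Gamma_\alpha)^n$ is nonempty. For $C\subseteq\RR$, let
\[
b(C,n)=\bigl\{(C_{x,i}\mid i<n)\bigm| x\in\RR\bigr\},\qquad\text{where } C_{x,i}=\{y\mid\langle x,i,y\rangle\in C\}.
\]
Every nonempty small subset of $\wp(\RR)^n$ has this form. For $p=(n,b)\in D$, let $\alpha(p)$ be the least $\alpha$ such that $b=b(C,n)$ for some $C\in\Gamma_\alpha$. Each fiber $\{p\in D\mid\alpha(p)=\alpha\}$ is small, so it has order type less than $\Theta$ in the canonical wellordering of the sets that are $\OD$ from $Y$. Map $p$ to the pair consisting of $\alpha(p)$ and the position of $p$ in its fiber. This injects $D$ into $\Theta\times\Theta$, and hence into $\Theta$, definably from $Y$.

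For (2), take $B\subseteq\RR$ that is not $\OD$ from any real. By Wadge's Lemma, every $\OD$ set of reals is reducible to $B$. So $\Vop(\RR,\emptyset)$ is small, and its canonical wellordering has length less than $\Theta$.
\end{proof}

A generic surjection $e\colon\omega\to\wp(\RR)^V$ is coded by a real as follows. Let $r_k$ be the element of $e(k)$ if $e(k)$ is a singleton, and the zero sequence otherwise. Let $s_e$ code $(r_k\mid k<\omega)$ and $\{(k,n)\mid r_k\in e(n)\}$. Then $\RR^V$, each of its elements, and $e$ are all absolutely definable from $s_e$, and they belong to $\LL[s_e]$.

\begin{lem}\label{lem:sharps}
Assume $\ZF+\AD$.
\begin{enumerate}
\item If every subset of $\Theta$ has a sharp, then $\Col(\omega,\wp(\RR))$ forces that every real has a sharp.
\item If $V=\LL(\wp(\RR),X)$ for some $X\subseteq\wp(\RR)$, then $\Col(\omega,\wp(\RR))$ forces that some real has no sharp. Hence some subset of $\Theta$ has no sharp.
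\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $\dot s$ name a real. By Lemmas~\ref{lem:Vop} and~\ref{lem:density}(1) with $Y=\dot s$, it has a Vop\v{e}nka code $S\subseteq\Theta$. Now apply (F2). For (2), observe that $V[e]=\LL[s]$, where $s$ codes $s_e$ and $\{n\mid e(n)\in X\}$.
\end{proof}

\section{On increasing $\Theta$}\label{sec:Theta}

The results of this section are the following.

\begin{thm}\label{thm:main}
Assume $\ZF+\AD$. Suppose that a generic extension $V[G]$ satisfies $\AD$ and that $\Theta^V<\Theta^{V[G]}$. Let $e$ be $\Col(\omega,\wp(\RR))$-generic over $V$.
\begin{enumerate}
\item In $V[e]$, every real has a sharp.
\item If $V[G]$ satisfies $\DC_{\RR}$, then in $V[e]$, every real belongs to an inner model with a Woodin cardinal.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:LPR}
Assume $\ZF+\AD+V=\LL(\wp(\RR))$, or more generally $\ZF+\AD+V=\LL(\wp(\RR),X)$ for some $X\subseteq\wp(\RR)$. Then every generic extension that satisfies $\AD$ has the same $\Theta$ as $V$.
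\end{cor}

\begin{thm}\label{thm:optimal}
If $\ZF+\AD_{\RR}$ is consistent, then so is $\ZF+\AD$ together with the following two statements.
\begin{enumerate}
\item Some poset increases $\Theta$ and forces $\AD+\DC_{\RR}$.
\item $\Col(\omega,\wp(\RR))$ forces that some real belongs to no inner model with a Woodin cardinal and a measurable cardinal above it.
\end{enumerate}
\end{thm}

There are two obstacles to Theorem~\ref{thm:main}(2). Theorem~\ref{thm:Woodin} supplies a model with a Woodin cardinal inside $V[G]$, but this model need not be contained in $V$. Also, the Vop\v{e}nka filter that adds $\wp(\RR)^V$ need not be generic over it. We overcome both by moving the Woodin cardinal into an ordinal definable inner model of the ground. What we transport is a real with a $\Pi^1_2$ property, obtained from the game of Kechris and Solovay~\cite{KS}.

\begin{defn}
Fix a real $s$. Let $z$ be a real and let $\alpha>\omega$ be countable. We call $\LL_\alpha[z]$ a \emph{bad level of $z$} if it is admissible, it contains $s$, and some set $A$ of its reals, definable over $(\LL_\alpha[z],\in)$ from $s$ alone, is undetermined there. This means that in the game with payoff $A$, every strategy in $\LL_\alpha[z]$, for either player, is defeated by a play in $\LL_\alpha[z]$.

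A real $\tau$ is an \emph{$s$-base} if no real $z\ge_T\tau\oplus s$ has a bad level.
\end{defn}

Being an $s$-base is a $\Pi^1_2$ property of $(\tau,s)$. By Shoenfield's theorem, it is absolute between transitive models of $\ZF$ that contain all ordinals and the two reals.

\begin{lem}\label{lem:base}
Let $s$ be a real.
\begin{enumerate}
\item $\Sigma^1_2(s)$-determinacy implies that an $s$-base exists.
\item If $s$ belongs to an inner model with a Woodin cardinal, then some generic extension contains an $s$-base.
\item If $y$ is a real and $\LL[y]$ contains $s$ and an $s$-base, then $\omega_2^{\LL[y]}$ is a Woodin cardinal in $\HOD^{\LL[y]}_{\{s\}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $z$ has a bad level, let $\alpha_z$ be the height of the least one, and let $A_z$ be the undetermined set defined over it by the least formula. Both depend only on the Turing degree of $z$.

Consider the following game. In round $n$, player I plays $a(n),b(n)$ and then player II plays $c(n),d(n)$. Put $w=a\oplus b\oplus c\oplus d\oplus s$. Player I wins if $w$ has a bad level and $(a(0),d(0),a(1),d(1),\dots)\in A_w$. The payoff is $\Sigma^1_2(s)$, so one of the players has a winning strategy $\tau$. We show that $\tau$ is an $s$-base.

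Suppose not. Among the reals $z\ge_T\tau\oplus s$ with a bad level, choose one for which $\alpha=\alpha_z$ is least. If $u$ is a real in $\LL_\alpha[z]$, then $\LL_\alpha[z\oplus u]=\LL_\alpha[z]$ by admissibility. The minimality of $\alpha$ therefore gives
\[
\alpha_{z\oplus u}=\alpha\quad\text{and}\quad A_{z\oplus u}=A_z .
\]
If $\tau$ is a strategy for I, fix $c=z$. Then $\tau$ induces a strategy $d\mapsto a$ that is recursive in $z$. For every $d\in\LL_\alpha[z]$, the resulting $w$ is Turing equivalent to $z\oplus d$, so the run determined by $a$ and $d$ is in $A_z$. If $\tau$ is a strategy for II, fix $b=z$. Then $\tau$ induces a strategy $a\mapsto d$ recursive in $z$, and for the same reason the run lies outside $A_z$ for every $a\in\LL_\alpha[z]$. In both cases $A_z$ is determined in $\LL_\alpha[z]$, which is a contradiction.

(2) Let $\delta$ be Woodin in an inner model $N$ containing $s$, and let $k$ be $\Col(\omega,\delta)$-generic over $V$. By Theorem~\ref{thm:Delta12}(1) and (2), $N[k]$ satisfies $\Sigma^1_2(s)$-determinacy. By (1) it contains an $s$-base, which is also an $s$-base in $V[k]$.

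(3) Work in $\LL[y]$. Let $\tau$ be an $s$-base and put $z=y\oplus\tau\oplus s$. The structure $\LL_{\omega_1}[z]$ contains all reals, and every $\Sigma^1_2(s)$ set is definable over it from $s$. If such a set were undetermined, a countable elementary submodel containing $z$ would collapse to a bad level of $z$. So $\Sigma^1_2(s)$-determinacy holds. Apply Theorem~\ref{thm:Delta12}(3) to a real $x\ge_T y$ in the cone, and note that $\LL[x]=\LL[y]$.
\end{proof}

We will twice use the following observation. For a generic surjection $e\colon\omega\to V_\theta$, let $x_e$ be a real coding $\{(m,n)\mid e(m)\in e(n)\}$. Then $e\in\LL[x_e]$. If a poset and its power set belong to $V_\theta$, then $\LL[x_e]$ contains $V$-generic filters through all of its conditions, and it contains the values of all names in $V_\theta$ under these filters. Thus:
\begin{enumerate}
\item[$(*)$] If some generic extension contains reals with a given absolute property, with parameters from $V$, then so does $\LL[x_e]$ for all sufficiently large $\theta$.
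\end{enumerate}

The generic absoluteness of inner models with a Woodin cardinal is familiar from core model theory (compare \cite{JS}). We need it in $\ZF$ and with an ordinal definable witness, so we give a proof.

\begin{lem}\label{lem:down}
Let $s\in V$ be a real. Suppose that in some generic extension, $s$ belongs to an inner model with a Woodin cardinal. Then there is a set $B\in\HOD_{\{s\}}$ of ordinals such that $s\in\LL[B]$ and $\LL[B]$ has a Woodin cardinal.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:base}(2) and $(*)$, there is a $\theta$ such that $\LL[x_e]$ contains an $s$-base for generic $e\colon\omega\to V_\theta$. Apply Lemma~\ref{lem:Vop} with $X=V_\theta$ and $Y=s$ to the canonical name for $x_e$, obtaining $S$ and $\QQ$. Let $Z\in\HOD_{\{s\}}$ be a set of ordinals coding $S$ and $s$. The filter $h$ of that lemma is generic over $\LL[Z]$, and $x_e\in\LL[Z][h]$. So in $\LL[Z]$, some condition of $\QQ$ forces that an $s$-base exists.

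Choose $\nu$ above $\sup Z$ and $|\wp(\QQ)|^{\LL[Z]}$, and let $k$ be $\Col(\omega,\nu)$-generic. Then $\LL[Z][k]$ contains an $\LL[Z]$-generic filter through that condition, so it contains an $s$-base. Moreover $\LL[Z][k]=\LL[y]$ for a real $y$. By Lemma~\ref{lem:base}(3), $\HOD_{\{s\}}^{\LL[y]}$ has a Woodin cardinal, and by (F1),
\[
\HOD_{\{s\}}^{\LL[y]}\subseteq\LL[Z]\subseteq\HOD^V_{\{s\}}.
\]
Let $B\in\HOD_{\{s\}}^{\LL[y]}$ code a sufficiently large rank initial segment of that model.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $X,Y,\lambda,\dot s$ and $S$ be as in Lemma~\ref{lem:Vop}. Suppose that in some generic extension, $S$ belongs to an inner model of $\ZFC$ with a Woodin cardinal above $\lambda$. Then $\Col(\omega,X)$ forces that $\dot s$ belongs to an inner model with a Woodin cardinal.
\end{lem}

\begin{proof}
Let $e$ be $\Col(\omega,X)$-generic, and put $s=\dot s^e$ and $H=\HOD^V_{\{Y\}}$. Let $\QQ$ and $h\in V[e]$ be given by Lemma~\ref{lem:Vop}. Choose $K$ and $g$ so that $e,K,g$ are mutually generic over $V$, the model $V[K]$ has an inner model $N$ as in the hypothesis, and $g$ is generic for $\Col(\omega,\lambda)$. Let $t$ be a real coding $\{(m,n)\mid g(m)<g(n)\}$ and $\{n\mid g(n)\in S\}$. Then $\LL[t]=\LL[S][g]$.

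By (F3), $N[g]$ has a Woodin cardinal. It contains $t$, and it is an inner model of the generic extension $V[g][K]$ of $V[g]$. Lemma~\ref{lem:down}, applied in $V[g]$, gives a set $B$ of ordinals that is $\OD$ from $t$ in $V[g]$, such that $t\in\LL[B]$ and $\LL[B]$ has a Woodin cardinal.

We check that $B\in H[g]$. In $V[g]$, the set $B$ is defined by a formula $\varphi(\xi,S,g)$ with ordinal parameters. The set of pairs $(p,\xi)$ with $\xi\le\sup B$ such that $p\in\Col(\omega,\lambda)$ forces $\varphi(\check\xi,\check S,\dot g)$ is $\OD$ from $S$ in $V$. Since $S\in H$, this set belongs to $H$, and $B$ is computed from it and $g$.

The filter $h$ is generic over $H$, and $g$ is generic over $H[h]\subseteq V[e]$. By the product lemma, $h$ is generic over $H[g]$, and hence over $\LL[B]$. The poset $\QQ$ is countable in $\LL[B]$, so $\LL[B][h]$ has a Woodin cardinal by (F3). Also $s\in\LL[S][h]\subseteq\LL[B][h]$. Thus in $V[e][g]$, the real $s$ belongs to an inner model with a Woodin cardinal. By Lemma~\ref{lem:down}, now applied in $V[e]$, the same is true in $V[e]$.
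\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\Theta^V$.

(1) Let $S\subseteq\lambda$ be in $V$. By Theorem~\ref{thm:partition}(2), $V[G]$ has a $\kappa$-complete nonprincipal ultrafilter $U$ on some $\kappa>\lambda$. As in \cite{IT}, we pass to $\LL[S,U]$, a model of $\ZFC$ in which $\kappa$ is measurable. By (F2), $S^\#$ exists in $V[G]$ and therefore in $V$. Now apply Lemma~\ref{lem:sharps}(1).

(2) Let $\dot s$ be a $\Col(\omega,\wp(\RR))$-name for a real. By Lemmas~\ref{lem:Vop} and~\ref{lem:density}(1) with $Y=\dot s$, it has a Vop\v{e}nka code $S\subseteq\lambda$. Since $\lambda<\Theta^{V[G]}$, Theorem~\ref{thm:Woodin} in $V[G]$ puts $S$ into an inner model of $\ZFC$ with a Woodin cardinal above $\lambda$. Lemma~\ref{lem:transfer} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LPR}]
Forcing cannot decrease $\Theta$. An increase is excluded by Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:sharps}(2).
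\end{proof}

For Theorem~\ref{thm:optimal} we need an upper bound on the large cardinals inside $\HOD_{\{s\}}^{\LL[y]}$. It is folklore, and the proof below avoids fine structure.

\begin{lem}\label{lem:upper}
Let $y$ and $s\in\LL[y]$ be reals. In $\HOD_{\{s\}}^{\LL[y]}$, the real $s$ belongs to no inner model with a Woodin cardinal and a measurable cardinal above it.
\end{lem}

\begin{proof}
Suppose that $N\subseteq\HOD_{\{s\}}^{\LL[y]}$ is such a model. For reals $z$ and $t$, consider the triples $(\alpha,k,\beta)$ with the following properties:
\begin{itemize}
\item $\alpha>\omega$ is countable, $\beta<\alpha$, and $\LL_\alpha[z]$ is admissible and contains $s$ and $t$;
\item $t$ is the unique element of $(\LL_\alpha[z],\in)$ satisfying the $k$-th formula with parameters $s$ and $\beta$.
\end{itemize}
Let $o_z(t)$ be the lexicographically least such triple, if there is one. The sets
\[
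E(t)=\{z\mid o_z(t)\text{ is defined}\},\qquad F(t,t')=\{z\in E(t)\cap E(t')\mid o_z(t)<o_z(t')\}
\]
are Turing invariant, and they are $\Sigma^1_2$ uniformly in $s,t,t'$.

Let $t$ be a real of $N$. We claim that $E(t)$ contains a cone in $N$. Otherwise, by Theorem~\ref{thm:Delta12}(4), there is $z_0\in N$ such that in $N$, no $z\ge_T z_0$ is in $E(t)$. This $\Pi^1_2$ statement also holds in $\LL[y]$. But $t$ is $\OD$ from $s$ in $\LL[y\oplus z_0]=\LL[y]$, so reflection and condensation give $y\oplus z_0\in E(t)$. This proves the claim.

Work in $N$, and write $t\prec t'$ if $F(t,t')$ contains a cone. Distinct reals never receive the same triple. So by the claim and Theorem~\ref{thm:Delta12}(4), $\prec$ linearly orders all reals. It is wellfounded, because a countable intersection of cones contains a cone. Finally, $t\prec t'$ holds exactly when $t\neq t'$ and some cone is disjoint from $F(t',t)$, which is a $\Sigma^1_3(s)$ condition. By Theorem~\ref{thm:Delta12}(4), $\prec$ is a wellordering of the reals with the Baire property. No such wellordering exists \cite[Theorem~8.48]{Kechris}.
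\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Assume $\ZF+\AD_\RR$. The model $W=\LL(\wp(\RR))$ also satisfies $\AD_\RR$. Write $R$ for $\RR^W$. We will find the required model inside $W$.

Work in $W$. By Lemmas~\ref{lem:Vop} and~\ref{lem:density}(2), the canonical $\Col(\omega,R)$-name for a real that codes the generic enumeration of $R$ has a Vop\v{e}nka code $S\subseteq\lambda$ with $\lambda<\Theta$. By Theorems~\ref{thm:Solovay} and~\ref{thm:Woodin}, Lemma~\ref{lem:transfer} applies to this name. Together with Lemma~\ref{lem:base}(2), this shows that some generic extension of $W$ contains a real $s_0$ coding an enumeration of $R$, and an $s_0$-base.

By $(*)$, we may fix $\theta>\omega+\omega$ and a $W$-generic surjection $e\colon\omega\to V_\theta^W$ such that $\LL[y]$, for $y=x_e$, contains such an $s_0$ and an $s_0$-base. As $W=\LL(V_\theta^W)$, we have $W[e]=\LL[y]$. Put
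\[
H=\HOD^{\LL[y]}_{\{s_0\}},\qquad M=\HOD^{\LL[y]}_{R\cup\{R\}}.
\]
By Lemma~\ref{lem:base}(3), $\omega_2^{\LL[y]}$ is Woodin in $H$. The class $M$ is a model of $\ZF$ containing $R$. It is contained in $H$, since $R$ and its elements are definable from $s_0$. By (F1) and induction on rank, $M\subseteq W$, and by homogeneity $M$ is a definable class of $W$. Hence $\RR^M=R$ and $M$ satisfies $\AD$.

\begin{claim}\label{cl:proper}
Some set of reals of $W$ is not in $M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:proper}]
Otherwise $W\subseteq M\subseteq H$. The ordinal $\Theta^W$ is countable in $\LL[y]$, so it lies below the Woodin cardinal of $H$, and hence below a measurable cardinal of $H$. By (F2), every subset of $\Theta^W$ in $W$ has a sharp in $\LL[y]=W[e]$, and therefore in $W$. This contradicts Lemma~\ref{lem:sharps}(2).
\end{proof}

\begin{claim}\label{cl:poset}
Statement (1) holds in $M$.
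\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:poset}]
We adapt the Vop\v{e}nka argument of \cite[Theorem~3.2]{IT}. Fix $B\subseteq R$ in $W\setminus M$. In $\LL[y]$, let $\mathcal O$ be the set of nonempty subsets of $\wp(R)$ that are $\OD$ from $R$ and an element of $R$. There are an ordinal $\eta$ and a surjection $\pi\colon\eta\times R\to\mathcal O$ that is $\OD$ from $R$. Let $\PP$ be $\eta\times R$, with $p\le q$ if $\pi(p)\subseteq\pi(q)$. Then $\PP\in M$, and $G=\{p\mid B\in\pi(p)\}$ is a filter.

Let $D\in M$ be dense in $\PP$. The complement of $\bigcup\pi[D]$ in $\wp(R)^{\LL[y]}$ is $\OD$ from $R$ and an element of $R$. If it were nonempty, it would equal some $\pi(p)$, and $p$ would have no extension in $D$. So $B\in\bigcup\pi[D]$, and $G$ meets $D$. Thus $G$ is generic over $M$.

The relation $\{(p,x)\in\PP\times R\mid x\in A\text{ for all }A\in\pi(p)\}$ is in $M$, and $B$ is the image of $G$ under it. So $B\in M[G]$. Since $G$ is $\OD$ from $B$ and $R$ in $W[e]$, we have $G\in W$ by (F1). Hence $M[G]$ is an inner model of $W$ with the same reals, and it inherits $\AD+\DC_\RR$ from $W$. Lemma~\ref{lem:Gamma}(2), applied in $M[G]$, gives $\Theta^M<\Theta^{M[G]}$. Restrict $\PP$ below a condition of $G$ that forces these facts.
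\end{proof}

\begin{claim}\label{cl:bound}
Statement (2) holds in $M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bound}]
All dense subsets of $\Col(\omega,\wp(\RR)^M)$ in $M$ belong to $V_\theta^W$, which is countable in $\LL[y]$. So there is an $M$-generic $e'\in\LL[y]$ for this poset. Let $s=s_{e'}\in M[e']$. In $\LL[y]$, the set $R$, its elements, and $e'$ are definable from $s$. Therefore $M[e']\subseteq\HOD^{\LL[y]}_{\{s\}}$. By Lemma~\ref{lem:upper}, in $M[e']$ the real $s$ belongs to no inner model with a Woodin cardinal and a measurable cardinal above it. By homogeneity, every condition forces the existence of such a real.
\end{proof}

Thus $M$ satisfies $\ZF+\AD$ together with (1) and (2).
\end{proof}

\section{On adding a real}\label{sec:reals}

We now consider extensions with new reals. The theorem below makes no determinacy assumption on the ground model.

\begin{thm}\label{thm:Mahlo}
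Assume $\ZF$. Suppose that a generic extension $V[G]$ satisfies $\AD$ and has a real that is not in $V$. Let $\kappa$ be a partition cardinal of $V[G]$. Then $V[G]$ has a club $E\subseteq\kappa$ such that every $\alpha\in E$ of cofinality $\omega$ in $V[G]$ is a regular cardinal of $V$. In particular, $\kappa$ is weakly Mahlo in $V$, and this applies to $\kappa=\omega_1^{V[G]}$.
\end{thm}

\begin{cor}\label{cor:classification}
Assume $\ZF+\AD+V=\LL(\wp(\RR))$. Let $V[G]$ be a generic extension such that at least one of the following holds.
\begin{enumerate}
\item $\omega_1^{V[G]}$ is not weakly Mahlo in $V$.
\item The regular cardinals of $V$ below $\Theta^V$ that have cofinality $\omega$ in $V[G]$ are bounded in $\Theta^V$.
\end{enumerate}
Then $V[G]$ satisfies $\AD$ if and only if $\wp(\RR)^{V[G]}=\wp(\RR)^V$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:Mahlo}]
\setcounter{claim}{0}
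Work in $V[G]$. Call an increasing sequence $f\colon\omega\to\kappa$ \emph{traced} if there is a set $a\in\wp(\kappa)^V$ such that
\[
a\subseteq\bigcup_{n<\omega}\bigl[f(2n+1),f(2n+2)\bigr)
\]
and $a$ meets each of these intervals. Color the sequences according to whether they are traced. Let $C$ be a homogeneous club, and let $C^*$ be the set of its elements of cofinality $\omega$.

\begin{claim}\label{cl:untraced}
No increasing $\omega$-sequence from $C^*$ is traced.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:untraced}]
Otherwise all of them are. Fix $c_0<c_1<\cdots$ in $C^*$, and let $I_k=[c_k,c_{k+1})$. If $u=\{k_0<k_1<\cdots\}$ is an infinite set of odd numbers, then the sequence $(c_0,c_{k_0},c_{k_0+1},c_{k_1},c_{k_1+1},\dots)$ is traced. So some set in $V$ is contained in $\bigcup_{k\in u}I_k$ and meets $I_k$ for each $k\in u$.

Let $z\subseteq\omega$ be infinite. Take such sets $a,b,d\in V$ for
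\[
\{4n+1\mid n<\omega\},\qquad\{4n+3\mid n<\omega\},\qquad\{4n+3\mid n\in z\},
\]
respectively. In $V$, define $\beta_0=\min a$, $\gamma_n=\min(b\setminus\beta_n)$, and $\beta_{n+1}=\min(a\setminus\gamma_n)$. By induction, $\beta_n\in I_{4n+1}$ and $\gamma_n\in I_{4n+3}$. Hence
\[
z=\{n\mid d\cap[\beta_n,\beta_{n+1})\neq\emptyset\}\in V .
\]
So $V[G]$ has no new real, contrary to our assumption.
\end{proof}

Let $E$ be the club of additively indecomposable limit ordinals below $\kappa$ that are closed under the increasing enumeration of $C^*$. If $\beta<\alpha\in E$, then $C^*\cap(\beta,\alpha)$ has order type $\alpha$.

Let $\alpha\in E$ be the supremum of $\alpha_0<\alpha_1<\cdots$. Suppose that $V$ has a cofinal set $a\subseteq\alpha$ of order type less than $\alpha$. For any $\beta<\alpha$, consecutive elements of $C^*\cap(\beta,\alpha)$ determine a sequence of disjoint intervals of order type $\alpha$, and $a$ cannot meet all of them. So there are $c<c'$ in $C^*\cap(\beta,\alpha)$ with $a\cap[c,c')=\emptyset$.

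Recursively let $(f(2n),f(2n+1))$ be the least such pair that lies above $\alpha_n$ and, if $n>0$, above $\min(a\setminus f(2n-1))$. Then $f$ is an increasing sequence from $C^*$ with supremum $\alpha$, and $a\setminus f(0)$ witnesses that it is traced. This contradicts Claim~\ref{cl:untraced}. So $\alpha$ is regular in $V$.

Finally, $\kappa$ is regular in $V[G]$ and hence in $V$. Every club subset of $\kappa$ in $V$ meets $E$ in a point that has cofinality $\omega$ in $V[G]$, and this point is regular in $V$. So $\kappa$ is weakly Mahlo in $V$. By Theorem~\ref{thm:partition}(3), we may take $\kappa=\omega_1^{V[G]}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
If the two models have the same sets of reals, then they have the same games and strategies, so $V[G]$ satisfies $\AD$.

Conversely, suppose that $V[G]$ satisfies $\AD$ and has a set of reals outside $V$. By Corollary~\ref{cor:LPR}, $\Theta^{V[G]}=\Theta^V$. By Lemma~\ref{lem:Gamma}(2), $V[G]$ must then have a new real. Theorem~\ref{thm:Mahlo} refutes (1). It also refutes (2), since the partition cardinals of $V[G]$ are cofinal in $\Theta^{V[G]}=\Theta^V$.
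\end{proof}

\section{On adding a subset of $\Theta$}\label{sec:subset}

Lemma~\ref{lem:Gamma} also gives a short proof of the following preservation theorem. The argument is a variant of Easton's lemma on closed and chain condition posets, which appears in a similar role as \cite[Lemma~2.13]{IT}.

\begin{thm}\label{thm:closed}
Assume $\ZF+\AD$ and that every set is ordinal definable from a set of reals, as is the case if $V=\LL(\wp(\RR))$. If $\PP\in\HOD$ is ${<}\Theta$-closed in $\HOD$, then forcing with $\PP$ over $V$ adds no set of reals. In particular, if $\Theta$ is regular, then $\Add(\Theta,1)^{\HOD}$ is a poset of size $\Theta$ that adds a new subset of $\Theta$ and preserves $\AD$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A new real would give a new subset of $\RR^V$, so it suffices to show that $\PP$ adds no subset of $\RR^V$. Let $\dot A$ be a name for such a subset, and let $p_0\in\PP$.

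By Lemma~\ref{lem:Gamma}, $\dot A$ is $\OD$ from a member of some $\Gamma_\alpha$. Let the parameter in its definition range over $\Gamma_\alpha$, using the empty name where the definition does not produce a $\PP$-name. This gives an $\OD$ family $(\dot A_B\mid B\in\Gamma_\alpha)$ of names that includes $\dot A$. The set $I=\Gamma_\alpha\times\RR$ is small. For $p\in\PP$, let
\[
X(p)=\{(B,x)\in I\mid p\text{ decides whether }\check x\in\dot A_B\}.
\]
The function $X$ is $\OD$, and $q\le p$ implies $X(p)\subseteq X(q)$. If $X(p)\ne I$, then some $q\le p$ has $X(p)\subsetneq X(q)$.

Suppose that no $p\le p_0$ has $X(p)=I$. Using the canonical wellordering of $\HOD$, define a decreasing sequence $(p_\xi\mid\xi<\Theta)$ as follows. Let $p_{\xi+1}$ be the least $q\le p_\xi$ with $X(p_\xi)\subsetneq X(q)$. At a limit stage, the sequence built so far is in $\HOD$, so we may take its first lower bound in the wellordering. The sets $X(p_{\xi+1})\setminus X(p_\xi)$, for $\xi<\Theta$, are nonempty and pairwise disjoint. They define a surjection from a subset of $I$ onto $\Theta$, which is impossible because $I$ is small. So some $p\le p_0$ has $X(p)=I$, and $p$ forces $\dot A$ to equal a set in $V$.

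Now let $\Theta$ be regular. Then $\Add(\Theta,1)^{\HOD}=2^{<\Theta}\cap\HOD$ is ${<}\Theta$-closed in $\HOD$. By Theorem~\ref{thm:partition}(1), each of its levels has order type less than $\Theta$ in the wellordering of $\HOD$, so the poset has size $\Theta$. The union of a generic filter is a function from $\Theta$ to $2$, and by density it differs from every function in $V$.
\end{proof}

The regularity of $\Theta$ is needed for this particular poset. Ikegami and Trang show that it destroys $\AD$ when $\Theta$ is singular \cite[Theorem~5.2]{IT}. Their proof uses $\AD^+$ only through \cite[Theorem~3.1]{IT}, so by Corollary~\ref{cor:LPR} it is valid in $\ZF+\AD+V=\LL(\wp(\RR))$.

\section{Questions}

Corollary~\ref{cor:classification} falls short of a complete description of the posets that preserve $\AD$ over $\LL(\wp(\RR))$. We do not know whether its two alternative hypotheses can be dropped, even over $\LL(\RR)$.

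\begin{Q}
Assume $\ZF+\AD+V=\LL(\wp(\RR))$. Does every generic extension that satisfies $\AD$ have the same sets of reals as $V$?
\end{Q}

A counterexample would keep $\Theta$ fixed and add a real. It would also turn a weakly Mahlo cardinal into $\omega_1$, and give cofinality $\omega$ to cofinally many regular cardinals below $\Theta$.

Theorems~\ref{thm:main} and~\ref{thm:optimal} determine the large cardinal level that is necessary for increasing $\Theta$. They do not provide a sufficient condition.

\begin{Q}
Which models of $\ZF+\AD$ have a generic extension that satisfies $\AD$ and has a larger $\Theta$?
\end{Q}

\end{document}
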